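\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\can}{\mathcal{L}^{\mathrm{can}}}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\wi}{\widetilde{\iota}}

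\begin{document}

\title[The canonical Lusztig correspondence]{The canonical Lusztig correspondence\\ through first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 22E50}

\begin{abstract}
Z. Wang proved that the finite symplectic and orthogonal groups admit exactly one Lusztig correspondence that respects parabolic induction and the theta correspondences of both the even and the odd orthogonal dual pairs. His proof passes through the finite Gan--Gross--Prasad problem. We give a short proof that stays within the theta correspondence. Replace a representation by its first theta lift, repeat, and record the ranks. The resulting sequence spells out a Lusztig symbol, including the order of its two rows, which the Jordan decomposition leaves undecided.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lusztig's Jordan decomposition}
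Throughout, $q$ is a power of an odd prime, and $G$ is one of the finite groups $\Sp_{2n}$, $\OO^\pm_{2n}$, $\OO^\pm_{2n+1}$ over $\Fq$. The superscript is the discriminant, normalized so that $\OO^+_{2n}$ is split. We call $n$ the rank of $G$ and of its representations.

The set $\Irr(G)$ is the disjoint union of the Lusztig series $\E(G,s)$, indexed by semisimple classes in the dual group $G^*$. Put $C=C_{G^*}(s)$. Lusztig \cite{L2,L3} (see \cite[Proposition 1.7]{AMR} for $\OO^\pm_{2n}$) constructed bijections $\CL_s:\E(G,s)\to\E(C,1)$ with
\begin{equation}\label{DL}
\langle \pi,\varepsilon_G R^G_{T^*,s}\rangle=\langle \CL_s(\pi),\varepsilon_C R^C_{T^*,1}\rangle
\end{equation}
for all rational maximal tori $T^*$ containing $s$. Here $\varepsilon_G$ is $-1$ to the power of the $\Fq$-rank, and the Deligne--Lusztig characters of a disconnected group are induced from its identity component. A family of such bijections, one for each $G$ and $s$, is a \emph{Lusztig correspondence}. It is not unique, because \eqref{DL} cannot tell a unipotent representation of an orthogonal factor of $C$ from its twist by $\sgn$.

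Pan \cite{P2} described the theta correspondence in terms of $\CL_s$ up to these twists. In \cite{P3} he removed the twists for one type of dual pair at a time. Wang \cite{W1} found a single choice that serves both types, and has since used it to compute rational wavefront sets \cite{W3}.

\subsection{Main result}
We give a new proof of Wang's theorem \cite[Theorems 1.1 and 6.1]{W1}.

\begin{theorem}\label{intro}
There is exactly one Lusztig correspondence $\can$ for the symplectic and orthogonal groups over $\Fq$ that is compatible with parabolic induction and with the theta correspondences of all the dual pairs $(\Sp_{2n},\OO^{\pm}_{2n'})$ and $(\Sp_{2n},\OO^{\pm}_{2n'+1})$.
\end{theorem}

The compatibilities are written out in Theorem \ref{main}. The proof in \cite{W1}, the only one we know, builds $\can$ by induction along Bessel and Fourier--Jacobi descents. It needs the solution of the finite Gan--Gross--Prasad problem \cite{W2}, conservation relations for lifts and for descents, see-saw identities, and a long comparison of signs. None of these appears below.

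Our strategy is as follows. Fix a Witt tower of orthogonal groups, and let $\theta\pi$ be the first theta lift of $\pi$, from the symplectic tower to the orthogonal one or back. We prove two facts about the successive differences of the ranks of $\pi,\theta\pi,\theta^2\pi,\dots$.
\begin{itemize}
\item Under parabolic induction they stay the same, or one of them increases by $1$ (Proposition \ref{ind}).
\item They encode a symbol, and up to transposition this symbol is one of the two in the Jordan decomposition of $\pi$ (Proposition \ref{match}).
\end{itemize}
By the second fact, the odd towers orient the symbols of symplectic groups. By the first, this orientation is constant on each connected component of the even theta correspondence, so it can be carried over to the even orthogonal groups.

We quote three results on the theta correspondence, all of which are also inputs to \cite{W1}: Kudla's formula for Jacquet modules, Pan's theorem up to twists, and a theorem of Ma, Qiu and Zou \cite{MQZ}. The last one labels representations by modules of Hecke algebras normalized by a single tower. It does not relate these labels to the Jordan decomposition of a general representation, or to the towers of the other parity.

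The three results are stated in their sources for every odd $q$, and our argument adds no condition on $q$. In particular it applies under the hypothesis of \cite{W1}, that $q$ be large enough for \cite{S}. We do not reprove the further results of \cite{W1} on twists and on Gan--Gross--Prasad multiplicities.

Several ideas have predecessors. First occurrences are used to separate twists in \cite{P3,W1}. The proof of Proposition \ref{ind} adapts an argument of Kudla \cite{Ku}; compare \cite[Th\'eor\`eme 3.7]{AMR}. The map $\eta_m$ below is the stable range correspondence of Gurevich and Howe \cite{GH} and of Kriz \cite{Kr}, who also constructs representations by repeated lifting. Li, Shan and Zhang \cite{LSZ} separate the twists by other invariants, which come from a categorical action.

Section \ref{s2} rewrites Lusztig's symbols in a form suited to first occurrences, and Section \ref{s3} recalls the Jordan decomposition. The two propositions are proved in Section \ref{s4}, and the theorem in Section \ref{s5}.

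\section{Classification of unipotent representations}\label{s2}

\subsection{Lusztig's symbols}
For partitions, write $\nu\pc\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$, and put $\lambda_\star=(\lambda_2,\lambda_3,\dots)$. We record a symbol as a triple $\Lambda=(d;\lambda,\mu)$, formed by its defect and its bi-partition. Its rank and its transpose are
\[
\rk\Lambda=\lfloor d^2/4\rfloor+|\lambda|+|\mu|,\qquad \Lambda^t=(-d;\mu,\lambda).
\]
Put $[\Lambda]=\{\Lambda,\Lambda^t\}$. Call $\Lambda$ \emph{odd} if $d\equiv1\pmod 4$ and \emph{even} if $d$ is even. For even $\Lambda$, put $\pd\Lambda=(-1)^{d/2}$.

Odd symbols of rank $n$ parametrize the unipotent representations $\pi_\Lambda$ of $\Sp_{2n}$ and of $\SO_{2n+1}$. Even symbols of rank $n$ with $\pd\Lambda=\epsilon$ parametrize those of $\OO^\epsilon_{2n}$, and $\pi_{\Lambda^t}=\sgn\cdot\pi_\Lambda$ \cite{L1}. We use the normalization of \cite{P3,W1}. In it, parabolic induction of $\mathbf 1_{\GL_1}\otimes\pi_\Lambda$ gives the representations whose symbols arise by adding a box to $\lambda$ or to $\mu$.

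For $\Lambda=(d;\lambda,\mu)$ odd and $M=(d';\alpha,\beta)$ even, write $\Lambda\sim M$ if either
\[
d'=1-d,\ \ \beta\pc\lambda,\ \ \mu\pc\alpha,\qquad\text{or}\qquad d'=-1-d,\ \ \alpha\pc\mu,\ \ \lambda\pc\beta .
\]
This is the condition for $\pi_\Lambda$ and $\pi_M$ to be theta lifts of each other \cite{P1,MQZ}.

\subsection{Profiles}
A change of coordinates merges these two cases. A \emph{profile} is a triple $x=(e;\lambda,\mu)$ consisting of an integer and two partitions. Put
\[
x^t=(-e;\mu,\lambda),\qquad [x]=\{x,x^t\},\qquad \theta x=(-e;\mu,\lambda_\star).
\]
Write $(e;\alpha,\beta)\pc(e;\lambda,\mu)$ if $\alpha\pc\lambda$ and $\beta\pc\mu$.

Let $\X$ be the bipartite graph whose two sides, A and B, are copies of the set of profiles, with edges
\[
(e;\lambda,\mu)\sim(e';\lambda',\mu')\iff e'=-e,\quad \mu'\pc\lambda,\quad \mu\pc\lambda' .
\]
The rank of $(e;\lambda,\mu)$ is $e^2+e+|\lambda|+|\mu|$ on side A and $e^2+|\lambda|+|\mu|$ on side B. We regard $\theta$ as changing sides. There is one connected component for each integer $e$. It consists of the A-vertices with first entry $e$ and the B-vertices with first entry $-e$.

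For $\Lambda=(d;\lambda,\mu)$ odd and $M=(d';\alpha,\beta)$ even, put
\[
p(\Lambda,\epsilon)=\begin{cases}(\frac{d-1}2;\lambda,\mu),&\epsilon=+,\\[2pt] (\frac{-d-1}2;\mu,\lambda),&\epsilon=-,\end{cases}
\qquad
p(M)=\begin{cases}(\frac{d'}2;\alpha,\beta),&\pd M=+,\\[2pt] (-\frac{d'}2;\beta,\alpha),&\pd M=-.\end{cases}
\]
These maps are rank-preserving bijections onto sides A and B respectively. The sign $(-1)^e$ of the image is $\epsilon$ in the first case and $\pd M$ in the second. We have $p(M^t)=p(M)^t$, and
\begin{equation}\label{dict}
p(\Lambda,\epsilon)\sim p(M)\iff \epsilon=\pd M\ \text{ and }\ \Lambda\sim M .
\end{equation}

\begin{lemma}\label{comb}
Let $x=(e;\lambda,\mu)$ be a vertex of $\X$, on either side.
\begin{enumerate}
\item[(a)] The vertex $\theta x$ is the only neighbour of $x$ of least rank. The \emph{drops} $\rk\theta^jx-\rk\theta^{j+1}x$, for $j\ge 0$, are
\[
\lambda_1+e,\quad \mu_1-e,\quad \lambda_2+e,\quad \mu_2-e,\quad\dots,
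\]
and they determine $x$. The pair $(\rk x,\theta x)$ also determines $x$.
\item[(b)] For large $m$ there is a unique vertex $\eta_mx$ of rank $m$ with $\theta\eta_mx=x$, and the neighbours of $x$ of rank $m$ are the $\eta_mz$ with $z\pc x$. The first part of the first partition of $\eta_mz$ is then larger than all parts of the second.
\item[(c)] Among the $z\pc x$, the only one of greatest rank is $x$, and the only one of least rank is $\theta^2x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu\pc\lambda$, then $\lambda_\star\subseteq\nu\subseteq\lambda$ as diagrams, and both extremes occur. This gives (c) and the first sentence of (a). On either side one computes $\rk x-\rk\theta x=\lambda_1+e$. The rest of (a) follows, since $\lambda_i=\mu_i=0$ for large $i$.

For (b), the vertices $y$ with $\theta y=x$ are the $(-e;(k,\mu_1,\mu_2,\dots),\lambda)$ with $k\ge\mu_1$. A vertex $y=(e';\lambda',\mu')$ is adjacent to $x$ if and only if $\theta y\pc x$ and $\lambda'_1\ge\mu_1$. When $\theta y\pc x$ and $\rk y$ is large, $\lambda_1'$ is large, so the last inequality is automatic.
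\end{proof}

\section{Lusztig correspondence}\label{s3}

\subsection{Labels}
The centralizer $C_{G^*}(s)$ is a product over the orbits $[a]$ of eigenvalues of $s$ under Frobenius and inversion \cite[\S1.B]{AMR}. The factors with $a\ne\pm1$ are general linear or unitary groups. A unipotent representation of their product is a function $\rho$ that assigns a partition $\rho[a]$ to each such orbit. Put
\[
|\rho|=\tfrac12\sum_{[a]}\#[a]\cdot|\rho[a]|,\qquad \rho^-[a]=\rho[-a],\qquad
\epsilon_\rho=\prod_{[a]\text{ unitary}}(-1)^{|\rho[a]|}.
\]
When $G^*$ is orthogonal, $\epsilon_\rho$ is the discriminant of the sum of the eigenspaces with $a\neq\pm1$ (see Remark \ref{eps}).

The eigenvalues $\pm1$ contribute symbols $\Lambda_{\pm1}$. A Lusztig correspondence is thus a bijection from $\Irr(G)$ to the following \emph{labels}, subject to $|\rho|+\rk\Lambda_1+\rk\Lambda_{-1}=n$:
\[
\begin{array}{l|l|l}
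\Sp_{2n}&(\rho,\Lambda_1,\Lambda_{-1})&\Lambda_1\text{ odd, }\Lambda_{-1}\text{ even}\\
\OO^\epsilon_{2n}&(\rho,\Lambda_1,\Lambda_{-1})&\Lambda_{\pm1}\text{ even, }\ \epsilon_\rho\pd\Lambda_1\pd\Lambda_{-1}=\epsilon\\
\OO^\epsilon_{2n+1}&(\rho,\Lambda_1,\Lambda_{-1},\iota)&\Lambda_{\pm1}\text{ odd, }\ \iota=\pm
\end{array}
\]

\subsection{The ambiguity}
The next proposition is standard. Part (a) is the description of unipotent characters with equal uniform projections \cite[Proposition 6.3]{DM}, \cite[\S4]{P3}. Part (b) comes from \cite[Proposition 5.1]{L3}; see also \cite[Theorem 1.1]{P3}. Let $\pi^c$ be the conjugate of $\pi\in\Irr(\Sp_{2n})$ by a similitude with non-square multiplier.

\begin{proposition}\label{amb}
Let $\CL$ be a Lusztig correspondence.
\begin{enumerate}
\item[(a)] A bijection from representations to labels is a Lusztig correspondence if and only if, on each representation, it differs from $\CL$ only by transposing even symbols and changing $\iota$.
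\item[(b)] If $\pi\in\Irr(\Sp_{2n})$ has label $(\rho,\Lambda_1,\Lambda_{-1})$, then $\pi^c$ has label $(\rho,\Lambda_1,\Lambda_{-1}^t)$.
\end{enumerate}
\end{proposition}

We fix a \emph{provisional} Lusztig correspondence. Since $\OO_{2n+1}=\SO_{2n+1}\times\{\pm1\}$, we may and do require that $\iota=\pi(-1)$, the scalar by which $-1$ acts.

\subsection{Two signs}
Let $\xi$ be the quadratic character of $\Fq^\times=\GL_1$. Let $\iota_\rho$ be the scalar by which $-1$ acts on the representation of $\Sp_{2|\rho|}$ labelled by $\rho$ and two symbols of rank $0$. Put $\wi_\rho=\iota_\rho\,\xi(-1)^{|\rho|}$.

We write $\tau\rtimes\pi_0$ for the representation parabolically induced from $\tau\otimes\pi_0$, where $\tau$ is a representation of some $\GL_k$. We write $\pi\subset\Pi$ when $\pi$ is an irreducible constituent of $\Pi$.

\begin{lemma}\label{signs}
Let $\pi\in\Irr(\Sp_{2n})$ have label $(\rho,\Lambda_1,\Lambda_{-1})$.
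\begin{enumerate}
\item[(a)] We have $\pi(-1)=\iota_\rho\,\pd(\Lambda_{-1})\,\xi(-1)^{\rk\Lambda_{-1}}$.
\item[(b)] If $\pi\subset\tau\rtimes\pi_0$ with $\tau$ and $\pi_0$ irreducible, and the label of $\pi_0$ begins with $\rho_0$, then $\epsilon_\rho=\epsilon_{\rho_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\pi$ occurs in $R^G_T(\vartheta)$, then $\pi(-1)=\vartheta(-1)$, and this value depends only on $s$. The eigenspaces of $s$ split $T$ as $T_\rho\times T_1\times T_{-1}$. The first two factors contribute $\iota_\rho$ and $1$. The third is a product of cyclic groups of orders $q^{k_i}-\epsilon_i$, with $\sum k_i=\rk\Lambda_{-1}$ and $\prod\epsilon_i=\pd\Lambda_{-1}$. On each of them $\vartheta$ has order two, so its value at $-1$ is $(-1)^{(q^{k_i}-\epsilon_i)/2}=\epsilon_i\,\xi(-1)^{k_i}$.

(b) Parabolic induction respects Lusztig series. So the semisimple element of $\pi$ is the sum of that of $\pi_0$ and an element stabilizing two complementary isotropic subspaces. The quadratic space that defines $\epsilon_\rho$ therefore changes by a split space.
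\end{proof}

\section{Theta correspondence}\label{s4}

\subsection{The theta graph}
Fix a nontrivial additive character of $\Fq$. As in \cite[\S1.4]{MQZ} and \cite{W1}, the Weil representation of $\Sp_{2n}\times\OO(V)$ is that of G\'erardin \cite{G}, twisted by the character $(\xi\circ\det)^n$ of $\OO(V)$. Let $\omega(\pi,\pi')=\omega(\pi',\pi)$ be the multiplicity of $\pi\otimes\pi'$ in it, extended additively in each variable.

Fix one of the four Witt towers $\{\OO^{\epsilon'}_{2n'}\}$, $\{\OO^{\epsilon'}_{2n'+1}\}$. Its \emph{theta graph} $\Gamma$ has as vertices the irreducible representations of all groups in this tower and of all symplectic groups. There is an edge $\pi\sim\pi'$ when $\omega(\pi,\pi')\ne0$. Side A is the symplectic side for an even tower and the orthogonal side for an odd tower. The other side is B.

Attach a character $\chi$ of $\GL_1$ to each side: $\chi=\xi$ on the symplectic side of an odd tower, and $\chi=\mathbf 1$ in all other cases. Given a side, $\chi'$ denotes the character of the opposite side.

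\subsection{Three known results}
A vertex $\sigma$ is \emph{theta-cuspidal} if it is not a constituent of any $\chi\rtimes\pi_0$. Let $\E(\sigma)$ be the set of constituents of the representations $\chi\rtimes\cdots\rtimes\chi\rtimes\sigma$, with any number $l\ge0$ of factors $\chi$. Clearly every vertex lies in some $\E(\sigma)$.

\begin{theorem}[{\cite[\S1.8, \S1.13, Theorem 1.4]{MQZ}}]\label{MQZ}
Let $\sigma$ be theta-cuspidal. Its first nonzero theta lift $\sigma'$ is irreducible and theta-cuspidal, and the first lift of $\sigma'$ is $\sigma$. All neighbours of members of $\E(\sigma)$ lie in $\E(\sigma')$, and conversely. Each of these two sets is in bijection with the bi-partitions $(\lambda,\mu)$, with $l=|\lambda|+|\mu|$, in such a way that $(\lambda,\mu)\in\E(\sigma)$ is adjacent to $(\lambda',\mu')\in\E(\sigma')$ if and only if $\mu'\pc\lambda$ and $\mu\pc\lambda'$.
\end{theorem}

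We have listed the two partitions in the order opposite to that of \cite{MQZ}. For $\pi\in\E(\sigma)$ with bi-partition $(\lambda,\mu)$, put
\[
P(\pi)=(\rk\sigma-\rk\sigma';\lambda,\mu).
\]
The theorem says that the connected components of $\Gamma$ are the sets $\E(\sigma)\cup\E(\sigma')$. It also says that $P$ maps each of them isomorphically onto a component of $\X$, preserving sides and shifting all ranks by one constant.

So Lemma \ref{comb} transfers to $\Gamma$. In particular each $\pi$ has a unique neighbour $\theta\pi$ of least rank, and \emph{$P(\pi)$ is the profile whose drops are $\rk\theta^j\pi-\rk\theta^{j+1}\pi$.}

\begin{theorem}[{\cite[\S\S6--7]{P2}}]\label{Pan}
Use any Lusztig correspondence.
\begin{enumerate}
\item[(a)] Let $\pi\in\Irr(\Sp_{2n})$ have label $(\rho,\Lambda_1,\Lambda_{-1})$, and let $(\rho',\Lambda'_1,\Lambda'_{-1})$ be a label of $\OO^{\epsilon'}_{2n'}$. Some neighbour of $\pi$ has this label, up to transposing either symbol, if and only if
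\[
\rho'=\rho,\qquad [\Lambda'_{-1}]=[\Lambda_{-1}],\qquad \Lambda_1\sim M\text{ for some }M\in[\Lambda_1'].
\]
\item[(b)] Let $\pi'\in\Irr(\OO^{\epsilon'}_{2n'+1})$ have label $(\rho',\Lambda'_1,\Lambda'_{-1},\iota')$, and let $(\rho,\Lambda_1,\Lambda_{-1})$ be a label of $\Sp_{2n}$. Some $\pi$ with this label, up to transposing $\Lambda_{-1}$, is paired with $\pi'|_{\SO_{2n'+1}}$ in the Weil representation if and only if
\[
\rho'=\rho^-,\qquad \Lambda'_{-1}=\Lambda_1,\qquad \Lambda'_1\sim M\text{ for some }M\in[\Lambda_{-1}].
\]
\end{enumerate}
\end{theorem}

These statements are unaffected by the twist $(\xi\circ\det)^n$.

The third result is the cuspidal part of Kudla's formula for the Jacquet modules of the Weil representation \cite{Ku}, \cite[Chapter 3, IV.5]{MVW}; for the present normalization see \cite[Proposition 2.1]{MQZ}. Let $r_\tau$ be the functor adjoint to $\pi_0\mapsto\tau\rtimes\pi_0$. It is zero on groups that have no Levi subgroup of the required form.

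\begin{theorem}\label{Kudla}
Let $\pi_0$ be a vertex on either side, and let $\pi'$ be a vertex on the other. Let $\tau\in\Irr(\GL_k)$ be cuspidal, and put $\tau'=\tau\otimes(\chi\chi'\circ\det)$. Then
\begin{equation}\label{K}
\omega(\tau\rtimes\pi_0,\pi')=\omega(\pi_0,r_{\tau'}\pi')+\delta_{\tau,\chi}\,\omega(\pi_0,\pi'),
\end{equation}
where $\delta_{\tau,\chi}$ is $1$ if $k=1$ and $\tau=\chi$, and is $0$ otherwise.
\end{theorem}

The two terms are the extreme pieces of Kudla's filtration. The intermediate pieces are properly induced on $\GL_k$, so they do not contain $\tau$.

\subsection{First occurrence and parabolic induction}

\begin{proposition}\label{ind}
Let $\pi\subset\tau\rtimes\pi_0$, where $\pi_0$ is a vertex of $\Gamma$ and $\tau\in\Irr(\GL_k)$ is cuspidal.
\begin{enumerate}
\item[(a)] If $\tau\ne\chi$, then $P(\pi)=P(\pi_0)$ and $\theta\pi\subset\tau'\rtimes\theta\pi_0$.
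\item[(b)] If $\tau=\chi$, then $\pi$ and $\pi_0$ lie in the same component, and $P(\pi)$ is obtained from $P(\pi_0)$ by adding a box.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{dich}
\theta\pi\subset\tau'\rtimes\theta\pi_0,\qquad\text{or else}\qquad \tau=\chi\ \text{ and }\ \theta\pi=\theta\pi_0 .
\end{equation}
Put $m=\rk\theta\pi_0$. Since $\pi_0\subset r_\tau\pi$, formula \eqref{K} on the opposite side gives
\[
\omega(\tau'\rtimes\theta\pi_0,\pi)\ge\omega(\theta\pi_0,r_\tau\pi)>0 .
\]
So some constituent of $\tau'\rtimes\theta\pi_0$ is a neighbour of $\pi$, and it has rank $m+k$. If $\rk\theta\pi=m+k$, this constituent is $\theta\pi$.

Otherwise $\rk\theta\pi<m+k$. Apply \eqref{K} with $\pi'=\theta\pi$. The left side is positive. The first term on the right vanishes, because $\pi_0$ has no neighbour of rank less than $m$. Hence $\tau=\chi$, $k=1$, and $\theta\pi$ is a neighbour of $\pi_0$ of rank at most $m$. Thus $\theta\pi=\theta\pi_0$, which proves \eqref{dich}.

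In the first case of \eqref{dich}, the first drops of $\pi$ and $\pi_0$ agree, and we may apply \eqref{dich} again to $\theta\pi$ and $\theta\pi_0$. Note that $\tau'=\chi'$ if and only if $\tau=\chi$. In the second case, the first drop of $\pi$ exceeds that of $\pi_0$ by $1$, and all later drops agree. So either $P(\pi)=P(\pi_0)$, or $\tau=\chi$ and exactly one drop has increased by $1$, which adds a box. This proves (a).

If $\tau=\chi$, then $\pi$ and $\pi_0$ lie in the same set $\E(\sigma)$ and have different ranks. Hence $P(\pi)\ne P(\pi_0)$, and (b) follows.
\end{proof}

\subsection{First occurrence and symbols}
We split the provisional label of each vertex into a part $b$, which theta lifting preserves, and a profile $f$, which it moves:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{tower}&\text{side}&b&f\\ \hline
\text{even}&\text{A (symplectic)}&(\rho,[\Lambda_{-1}])&p(\Lambda_1,\ \epsilon'\epsilon_\rho\pd\Lambda_{-1})\\
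&\text{B (orthogonal)}&(\rho,[\Lambda_{-1}])&p(\Lambda_1)\\ \hline
\text{odd}&\text{A (orthogonal)}&(\rho^-,\Lambda_{-1})&p(\Lambda_1,\ \iota\,\wi_{\rho^-}\,\xi(-1)^{\rk\Lambda_{-1}})\\
&\text{B (symplectic)}&(\rho,\Lambda_1)&p(\Lambda_{-1})
\end{array}
\]
In every row, $\rk\pi-\rk f(\pi)$ depends only on $b(\pi)$. For every vertex $\pi$ on side A, we claim that
\begin{equation}\label{coarse}
\bigl\{(b(\pi'),[f(\pi')]):\pi'\sim\pi\bigr\}=\bigl\{(b(\pi),[y]):y\sim f(\pi)\bigr\}.
\end{equation}

For an even tower this is Theorem \ref{Pan}(a) together with \eqref{dict}. For an odd tower, note that the elements $-1$ of $\Sp_{2n}$ and of $\OO_{2n'+1}$ have the same image in the ambient symplectic group. Because of the twist $(\xi\circ\det)^n$, they act in the Weil representation by operators that differ by the factor $\xi(-1)^n$. By Lemma \ref{signs}(a), a representation of $\Sp_{2n}$ with label $(\rho,\Lambda_1,\Lambda_{-1})$ that is paired with a representation of $\SO_{2n'+1}$ is therefore paired with exactly one of its two extensions, namely the one with
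\[
\iota'=\wi_\rho\,\pd(\Lambda_{-1})\,\xi(-1)^{\rk\Lambda_1}.
\]
This says that the sign in the third row of the table equals the value of $\pd$ on the even symbol in the fourth row. So Theorem \ref{Pan}(b) and \eqref{dict} give \eqref{coarse}.

\begin{proposition}\label{match}
The function $b$ is constant on each component of $\Gamma$. On side A we have $P(\pi)=f(\pi)$. On side B we have $P(\pi')\in[f(\pi')]$.
\end{proposition}

\begin{proof}
The first assertion is immediate from \eqref{coarse}. Fix a component, and shift its ranks by a constant so that $f$ preserves rank. For A-vertices in this component, write $\nu'\pc\nu$ when $P(\nu')\pc P(\nu)$. Let $\pi$ be one of them. Comparing the least ranks on the two sides of \eqref{coarse} gives
\begin{equation}\label{one}
\rk\theta\pi=\rk\theta f(\pi).
\end{equation}

Next we compare the two sides in a large rank $m$. Let $D$ be the finite set of A-vertices of the component of rank at most $\rk\pi$. Choose $m$ so large that Lemma \ref{comb}(b) applies to $\nu$ and to $f(\nu)$ for all $\nu\in D$.

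Since $\eta_m\nu\sim\nu$, equation \eqref{coarse} gives $[f(\eta_m\nu)]=[\eta_m g(\nu)]$ for some $g(\nu)\pc f(\nu)$. By the last sentence of Lemma \ref{comb}(b), the class $[\eta_mz]$ determines $z$. So the part of \eqref{coarse} of rank $m$ reads
\begin{equation}\label{stable}
\{g(\nu'):\nu'\pc\nu\}=\{z:z\pc f(\nu)\}\qquad(\nu\in D).
\end{equation}
In particular $f(\nu)=g(\nu')$ for some $\nu'\pc\nu$. Then
\[
\rk\nu=\rk g(\nu')\le\rk f(\nu')=\rk\nu',
\]
which forces $\nu'=\nu$. Thus $g=f$ on $D$. Now take $\nu=\pi$ in \eqref{stable}, and compare the elements of least rank using Lemma \ref{comb}(c). We obtain
\begin{equation}\label{two}
f(\theta^2\pi)=\theta^2f(\pi).
\end{equation}

Equations \eqref{one} and \eqref{two} hold for every A-vertex, so $\rk\theta^j\pi=\rk\theta^jf(\pi)$ for all $j\geq 0$. Hence $\pi$ and $f(\pi)$ have the same drops, and $P(\pi)=f(\pi)$.

Finally, let $\pi'$ be a B-vertex, and choose $\pi$ with $\theta\pi=\pi'$. By \eqref{coarse} and \eqref{one}, the class $[f(\pi')]$ contains a neighbour of $f(\pi)$ of least rank. That neighbour is $\theta f(\pi)=\theta P(\pi)=P(\pi')$.
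\end{proof}

\begin{example}
Take the trivial representation of $\Sp_2$ and the tower $\{\OO^-_{2n'}\}$. Its successive first lifts are the trivial representations of $\OO_4^-,\Sp_0,\OO_2^-,\Sp_0,\dots$. The drops are $-1,2,-1,1,\dots$, so the profile is $(-1;\varnothing,(1))$. This is $p(\Lambda,-)$ for $\Lambda=(1;(1),\varnothing)$, the symbol of the trivial representation.
\end{example}

\section{Construction of the canonical Lusztig correspondence}\label{s5}

\subsection{Statement}
Here is the precise form of Theorem \ref{intro}.

\begin{theorem}\label{main}
There is a Lusztig correspondence $\can$ with the following properties.
\begin{enumerate}
\item[(1)] Let $\pi\subset\tau\rtimes\pi_0$, with $\pi_0$ irreducible and $\tau\in\Irr(\GL_k)$ cuspidal. The symbol $\Lambda_1(\pi)$ is obtained from $\Lambda_1(\pi_0)$ by adding a box if $\tau=\mathbf 1_{\GL_1}$, and equals $\Lambda_1(\pi_0)$ otherwise. The same holds for $\Lambda_{-1}$, with $\xi$ in place of $\mathbf 1_{\GL_1}$. On odd orthogonal groups, $\iota(\pi)=\pi(-1)$.
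\item[(2)] Let $\pi\in\Irr(\Sp_{2n})$ and $\pi'\in\Irr(\OO^{\epsilon'}_{2n'+1})$ have labels $(\rho,\Lambda_1,\Lambda_{-1})$ and $(\rho',\Lambda_1',\Lambda_{-1}',\iota')$. Put $M=\Lambda_{-1}$ if $\epsilon'\epsilon_\rho=+$, and $M=\Lambda_{-1}^t$ otherwise. Then $\pi\sim\pi'$ if and only if
\[
\rho'=\rho^-,\qquad \Lambda'_{-1}=\Lambda_1,\qquad \Lambda_1'\sim M,\qquad \iota'=\wi_\rho\,\pd(\Lambda_{-1})\,\xi(-1)^{\rk\Lambda_1}.
\]
\item[(3)] Let $\pi\in\Irr(\Sp_{2n})$ and $\pi'\in\Irr(\OO^{\epsilon'}_{2n'})$ have labels $(\rho,\Lambda_1,\Lambda_{-1})$ and $(\rho',\Lambda_1',\Lambda_{-1}')$. Then $\pi\sim\pi'$ if and only if
\[
\rho'=\rho,\qquad \Lambda'_{-1}=\Lambda_{-1},\qquad \Lambda_1\sim\Lambda_1'.
\]
\end{enumerate}
No other Lusztig correspondence satisfies {\rm(2)} and {\rm(3)}.
\end{theorem}

Conditions (2) and (3) are those of \cite[Theorem 6.1]{W1}. Condition (1) implies the compatibility with induction defined in \cite[\S3.4]{W1}. Indeed, suppose that $\pi$ occurs in the representation induced from $\delta=\tau_1\otimes\cdots\otimes\tau_r\otimes\sigma$, with the $\tau_i$ cuspidal and $\sigma$ irreducible. By induction in stages, $\Lambda_{\pm1}(\pi)$ arises from $\Lambda_{\pm1}(\sigma)$ by adding boxes. So $\pi_{\Lambda_{\pm1}(\pi)}$ lies in the series generated by $\pi_{\Lambda_{\pm1}(\sigma)}$. In the odd orthogonal case, moreover, $\iota=\pi(-1)=\delta(-1)$.

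\begin{remark}\label{eps}
In \cite[\S3.1]{W1} the exponent of $-1$ in $\epsilon_\rho$ is printed as the number of unitary factors, without their sizes. The sign is used there as a discriminant, however, and we have adopted that meaning. The unweighted count can change under induction by a self-dual cuspidal representation of $\GL_2$. By Proposition \ref{ind}(a), it would make (2) incompatible with parabolic induction.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
We use the following consequence of Theorem \ref{MQZ} twice.

\begin{itemize}
\item[$(*)$] Let $\beta$ be a function on $\Gamma$ that is constant on components, and suppose that $(\beta,P)$ is injective on side A. Then a component is determined by its value of $\beta$ and its integer $e$. Hence $(\beta,P)$ is injective on side B, and its image there is obtained from its image on side A by replacing $e$ with $-e$. Moreover $\pi\sim\pi'$ if and only if $\beta(\pi)=\beta(\pi')$ and $P(\pi)\sim P(\pi')$.
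\end{itemize}

\medskip\noindent\textbf{Odd orthogonal and symplectic groups.}
On odd orthogonal groups we keep the provisional labels. Consider the odd tower of discriminant $\epsilon'$, and write $P^{\epsilon'}$ for its profile map. By Proposition \ref{match} and the table, $(b,P^{\epsilon'})$ maps side A bijectively onto the set of all $((\rho,\Lambda),x)$, with $\Lambda$ an odd symbol and $x$ a profile. By $(*)$ the same is true of side B, which consists of the representations of symplectic groups.

On that side, $P^{\epsilon'}(\pi)\in[p(\Lambda_{-1})]$. In view of Proposition \ref{amb}(b), it follows that $P^{\epsilon'}$ maps $\{\pi,\pi^c\}$ bijectively onto $[p(\Lambda_{-1})]$. In particular $P^+(\pi^c)=P^+(\pi)^t$.

Multiplying the quadratic form by a non-square exchanges the two odd towers. On the tensor product of the two spaces, this has the same effect as multiplying the symplectic form by that non-square. So the two theta graphs are isomorphic by the map that sends $\pi$ to $\pi^c$ on the symplectic side and is the identity on the orthogonal side. Therefore
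\begin{equation}\label{swap}
P^-(\pi)=P^+(\pi^c)=P^+(\pi)^t .
\end{equation}

For $\pi\in\Irr(\Sp_{2n})$, keep $\rho$ and $\Lambda_1$, and define the canonical symbol $\Lambda_{-1}(\pi)$ by
\begin{equation}\label{defSp}
p(\Lambda_{-1}(\pi))=P^{\epsilon_\rho}(\pi).
\end{equation}
This is a bijection onto the labels, and it differs from the provisional one only by transpositions. By Proposition \ref{amb}(a) it is a Lusztig correspondence. By \eqref{swap} we have $P^{\epsilon'}(\pi)=p(M)$, with $M$ as in (2). Now the last sentence of $(*)$, together with \eqref{dict}, is exactly (2).

Proposition \ref{ind} for the odd towers, where $\chi=\xi$, and Lemma \ref{signs}(b) show that (1) holds for the symbol $\Lambda_{-1}$ of symplectic groups.

\medskip\noindent\textbf{Even orthogonal groups.}
Consider the even tower of discriminant $\epsilon'$. The symplectic side of a component is a set $\E(\sigma)$, obtained from $\sigma$ by inducing repeatedly with $\mathbf 1_{\GL_1}$. By the case of (1) just proved, the canonical symbol $\Lambda_{-1}$ is constant on this set. So is $\rho$, by Proposition \ref{match}. Extend $\beta=(\rho,\Lambda_{-1})$ to the whole component as a constant function.

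By Proposition \ref{match}, $(\beta,P)$ maps side A bijectively onto the set of $((\rho,M),(e;\lambda,\mu))$ with $M$ even and $(-1)^e=\epsilon'\epsilon_\rho\pd M$. By $(*)$ it maps side B bijectively onto the same set. For $\pi'$ on side B, define the canonical label $(\rho',\Lambda_1',\Lambda_{-1}')$ by
\begin{equation}\label{defO}
(\rho',\Lambda'_{-1})=\beta(\pi'),\qquad p(\Lambda_1')=P(\pi').
\end{equation}
The parity condition becomes $\epsilon_{\rho'}\pd\Lambda_1'\pd\Lambda_{-1}'=\epsilon'$, so this is a bijection onto the labels of the tower. By Proposition \ref{match} it differs from the provisional one only by transpositions, so it is a Lusztig correspondence. The last sentence of $(*)$, together with \eqref{dict}, is exactly (3).

\medskip\noindent\textbf{Parabolic induction.}
For every group, $\Lambda_1$ is read off from the profile $P$ on a side with $\chi=\mathbf 1$. For a symplectic group we use an even tower, and for an orthogonal group we use its own tower. So Proposition \ref{ind} gives (1) for $\Lambda_1$.

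It remains to treat $\Lambda_{-1}$ on orthogonal groups. If $\tau=\mathbf 1_{\GL_1}$, then $\pi$ and $\pi_0$ lie in the same component, on whose orthogonal side $\Lambda_{-1}$ is constant. Otherwise $\theta\pi\subset\tau'\rtimes\theta\pi_0$, by Proposition \ref{ind}(a). For an even tower, $\tau'=\tau$ and $\Lambda_{-1}(\pi)=\Lambda_{-1}(\theta\pi)$. For an odd tower, $\tau'=\tau\otimes(\xi\circ\det)$ and $\Lambda_{-1}(\pi)=\Lambda_1(\theta\pi)$. The same identities hold for $\pi_0$. In both cases the claim follows from (1) for symplectic groups.

\medskip\noindent\textbf{Uniqueness.}
Let $\CL$ be a Lusztig correspondence satisfying (2) and (3). By Proposition \ref{amb}(a), it agrees with $\can$ except possibly in $\iota$ and in the orientation of even symbols. Every vertex has a neighbour, so the last equation in (2) determines $\iota$.

By \eqref{dict} and Lemma \ref{comb}(a), an even symbol $M$ is determined by $[M]$ and the set $\{\Lambda:\Lambda\sim M\}$. Indeed, the member of least rank in this set gives $\theta p(M)$. For the symbol $\Lambda_{-1}$ of a symplectic group, (2) identifies this set with the set of symbols $\Lambda_1'$ of the neighbours in the odd tower of discriminant $\epsilon_\rho$. For the symbol $\Lambda'_1$ of an even orthogonal group, (3) identifies it with the set of symbols $\Lambda_1$ of the neighbours. These are odd symbols, so they are the same for $\CL$ and $\can$. Finally, (3) determines the symbol $\Lambda'_{-1}$ of an even orthogonal group from any one neighbour. Hence $\CL=\can$. \qed

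\end{document}
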